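\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Extension of plurisubharmonic functions without loss of growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a subvariety of a Stein space $M$ and let $u$ be a continuous plurisubharmonic (psh) exhaustion function of $M$. On Stein manifolds, Coman, Guedj and Zeriahi extended psh functions $\varphi<u$ on $X$ to psh functions below $c\max\{u,0\}$, where $c>1$. We obtain the bound $u+\eps$ when $\varphi-u$ tends to $-\infty$, and for all $\varphi\leq u$ when $X$ satisfies an intrinsic hyperconvexity condition. On manifolds, this condition characterizes the functions $u$ for which the factor $c$ can be removed on all subvarieties.

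In $\C^2$ the factor can be removed for every $u$ of superlogarithmic growth. In $\C^3$ no rate of growth is enough. We also show that psh functions of logarithmic growth on the curve $e^x+e^y=1$ extend with logarithmic growth, which answers a question of the same authors.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a closed analytic subvariety of a Stein manifold $M$. Plurisubharmonic (psh) functions extend from $X$ to $M$, by theorems of Sadullaev \cite{Sa82} for smooth $X$ and Col\c toiu \cite{Col91} in general. Coman, Guedj and Zeriahi \cite[Theorem A]{CGZ13} added an estimate: if $u$ is a continuous psh exhaustion function of $M$ and $\varphi<u$ on $X$, then for each $c>1$ some psh extension of $\varphi$ is less than $c\max\{u,0\}$.

The factor $c$ cannot always be omitted. For $u=\log^+\|z\|$ and algebraic $X\subset\C^n$ this was studied in \cite[Section 3]{CGZ13}, and Yazici \cite{Ya} determined the algebraic subvarieties on which it is needed. We consider here arbitrary $u$ and $X$.

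We say that $X$ is \emph{$u$-hyperconvex} if for every compact $K\subset X$ and every $N>0$ there is a psh function $w$ on $X$ such that
\begin{equation}\label{e:hyp}
w\leq u\ \text{ on }X,\qquad w\leq u-N\ \text{ on }K,\qquad w\geq u-1\ \text{ outside a compact set}.
\end{equation}
This condition involves only $X$ and $u|_X$. It holds for every $u$ when $X$ is hyperconvex, that is, when $X$ carries a negative psh function $\rho$ tending to $0$ at infinity: take $w=u+A\rho$ with $A$ large.

\medskip

\noindent{\bf Theorem A.} {\em Let $X$ be a subvariety of a Stein space $M$, let $u$ be a continuous psh exhaustion function of $M$, and let $\varphi\leq u$ be psh on $X$. Suppose that one of the following holds:

(a) $\varphi-u$ tends to $-\infty$ at infinity in $X$;

(b) $X$ is $u$-hyperconvex.

\noindent Then for every $\eps>0$ there is a psh function $\psi$ on $M$, finite and continuous on $M\setminus X$, such that $\psi|_X=\varphi$ and $\psi\leq u+\eps$ on $M$.}

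\medskip

In case (a) the divergence may be arbitrarily slow. This case contains \cite[Theorem A]{CGZ13}: if $\varphi<u$, apply it to $c\max\{u,0\}-2\eps$ with $\eps$ small. Neither the constant $\eps$ nor the continuity of $u$ can be dropped (Section \ref{SS:ex}). As in \cite{CGZ13}, a psh function may be identically $-\infty$ on some irreducible components.

Say that a subvariety has the \emph{exact extension property} for $u$ if each psh function $\varphi\leq u$ on it has a psh extension $\psi\leq u+C$, for some constant $C$. Call $u$ \emph{exact} if all subvarieties have this property. Condition (b) is the right one in the following sense.

\medskip

\noindent{\bf Theorem B.} {\em Let $u$ be a continuous psh exhaustion function of a connected Stein manifold $M$, and let $X\neq M$ be a subvariety. Let $v$ be a continuous subharmonic exhaustion function of $\C$. The following are equivalent:

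(i) $X$ is $u$-hyperconvex.

(ii) $X\cup D$ has the exact extension property for $u$, for every closed discrete set $D\subset M$.

(iii) $X\times\{0,1\}\subset M\times\C$ has the exact extension property for $\max\{u(x),v(t)\}$.

\noindent In particular, $u$ is exact if and only if every proper subvariety is $u$-hyperconvex. The constant $C$ can then always be taken arbitrarily small.}

\medskip

Some enlargement of $X$ is needed in (ii) and (iii). For $u=\log^+\|z\|$, one line in $\C^2$ has the exact extension property, while two parallel lines do not \cite[Example 3.2]{CGZ13}. We do not obtain a necessary and sufficient condition for a single subvariety.

On $\C^n$ one might expect the factor $c$ to be needed only for logarithmic growth. This is true in dimension two and false in higher dimensions.

\medskip

\noindent{\bf Theorem C.} {\em Let $u$ be a continuous psh exhaustion function of $\C^n$, $n\geq2$.

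(i) If $u$ is radial, then $u$ is exact if and only if it is not of the form $a\log^+\|z\|+O(1)$.

(ii) If $\|z\|^a-C\leq u\leq\|z\|^b+C$ for some $0<a\leq b$ and $C>0$, then $u$ is exact.

(iii) If $u(z)/\log\|z\|\to+\infty$, then every subvariety of dimension at most one is $u$-hyperconvex. In particular, $u$ is exact if $n=2$.

(iv) If $n\geq3$, there are such functions $u$ which are not exact and exceed any prescribed increasing function of $\|z\|$.}

\medskip

Let $\mathcal L(X)$ be the Lelong class of psh functions $\varphi\leq\log^+\|z\|+O(1)$ on $X$. The next result answers the question at the end of \cite{CGZ13}, which was prompted by Demailly's extension theorem for holomorphic functions on the same curve \cite{De79}.

\medskip

\noindent{\bf Corollary D.} {\em If $X=\{e^x+e^y=1\}\subset\C^2$, then $\mathcal L(X)=\mathcal L(\C^2)|_X$.}

\medskip

The analogous problem for quasiplurisubharmonic (qpsh) functions on compact K\"ahler manifolds was solved for Hodge classes in \cite{CGZ13}, and for real N\'eron--Severi classes in \cite{CGZ22}. Ning, Pang, Sun, Wang and Zhou \cite{NPSWZ} recently solved it in general. We use the same monotone patching scheme as \cite{NPSWZ} in place of the Runge domains of \cite{Col91,CGZ13}. The underlying gluing goes back to Richberg \cite{Ri68}; see also \cite{CT14}. What has to be added on a noncompact space is control at infinity, with an error that can be summed over infinitely many steps.

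Section \ref{S:A} proves Theorem A in a form that includes qpsh functions, and Section \ref{S:B} proves Theorem B. Section \ref{S:qpsh} records consequences on compact spaces. Theorem C, Corollary D and the examples are in Section \ref{S:Cn}.

\section{Proof of Theorem A}\label{S:A}

Complex spaces are reduced and second countable. Let $\theta$ be a smooth real $(1,1)$-form on a complex space $M$, not necessarily closed. The case $\theta=0$ suffices for everything outside Section \ref{S:qpsh}.

An upper semicontinuous (usc) function $\varphi$ with values in $[-\infty,+\infty)$ is \emph{$\theta$-psh} if, for every holomorphic disc $f$, either $\varphi\circ f\equiv-\infty$ or $f^*\theta+dd^c(\varphi\circ f)\geq0$. For $\theta=0$ these are exactly the functions which, in local embeddings, are restrictions of ambient psh functions \cite[Theorem 5.3.1]{FN}. We call $\varphi$ \emph{strictly} $\theta$-psh if, in a local embedding near each point, $\varphi-\gamma\|z\|^2$ is $\theta$-psh for some $\gamma>0$.

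We use two standard facts. The first is the gluing rule. If $f$ is $\theta$-psh, $U$ is open, $g$ is $\theta$-psh near $\overline U$ and $g\leq f$ on $\partial U$, then the function equal to $\max\{f,g\}$ on $U$ and to $f$ elsewhere is $\theta$-psh. The second is \cite[Lemma 5]{De90}: for any subvariety $X\subset M$ there is a continuous map $F:M\to[-\infty,+\infty)$, locally the sum of a psh function and a smooth function, with $X=\{F=-\infty\}$.

A \emph{weight} is a continuous real valued $\theta$-psh function $u$ on $M$ for which there is a continuous strictly $\theta$-psh function $u_0$ such that $u-u_0$ is an exhaustion function. We define $u$-hyperconvexity by \eqref{e:hyp}, with $w$ now $\theta$-psh.

Replacing $w$ by $(1-s)u+sw$ shows that the number $1$ in \eqref{e:hyp} may be replaced by any positive constant independent of $K$ and $N$. Hence $u$-hyperconvexity is unchanged when $u$ is replaced by a continuous $\theta$-psh function $u'$ with $u'-u$ bounded. The same is true of condition (a) and of being a weight.

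\begin{Theorem}\label{T:main}
Let $u$ be a weight on $(M,\theta)$, let $X\subset M$ be a subvariety, and let $\varphi\leq u$ be $\theta$-psh on $X$. Assume that $\varphi-u\to-\infty$ at infinity in $X$, or that $X$ is $u$-hyperconvex. Then for every $\eps>0$ there is a $\theta$-psh function $\psi\leq u+\eps$ on $M$, finite and continuous on $M\setminus X$, with $\psi|_X=\varphi$.
\end{Theorem}

We first approximate $\varphi$ near a compact subset of $X$. The proof works at a point where a gap is largest, in the spirit of Ko\l odziej's continuity argument \cite{Ko98,CC}.

\begin{Lemma}\label{L:loc}
Assume that $M$ carries a weight. Let $\varphi$ be strictly $\theta$-psh on $X$, let $K\subset X$ be compact, and let $h>\varphi$ be a real valued lower semicontinuous (lsc) function on $K$. Then there is a continuous $\theta$-psh function $g$ on a neighborhood of $K$ in $M$ such that $\varphi<g<h$ on $K$.
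\end{Lemma}

\begin{proof}
Let $\mathcal F$ be the family of continuous $\theta$-psh functions, each defined on some neighborhood of $K$ in $M$, which are less than $h$ on $K$. It is nonempty and stable under finite maxima. The function $G=\sup\mathcal F$ is finite and lsc on $K$. It suffices to prove that $\varphi<G$ on $K$, since the open sets $\{\varphi<g\}$, $g\in\mathcal F$, then cover $K$.

Suppose that the usc function $\varphi-G$ has maximum $d\geq0$, attained at $x_0\in K$. Embed a neighborhood of $x_0$ as a closed subvariety of a ball, with $x_0=0$. Choose $\gamma>0$ such that $\varphi-3\gamma\|z\|^2$ is $\theta$-psh near $0$. Choose a real quadratic polynomial $q$ such that
$$-\gamma\,dd^c\|z\|^2\leq\theta-dd^cq\leq\gamma\,dd^c\|z\|^2\quad\text{near }0.$$
Then $\varphi+q-2\gamma\|z\|^2$ is psh on $X$ near $0$, so it is the restriction of an ambient psh function $\Phi$. Take smooth psh functions $\Phi_j\searrow\Phi$ near a small ball $\{\|z\|\leq r\}$. The functions $\varphi_j=\Phi_j-q+\gamma\|z\|^2$ are $\theta$-psh there, and they decrease on $X$ to $\varphi-\gamma\|z\|^2$.

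Fix $0<\sigma<\gamma r^2$ with $\varphi+\sigma<h$ on $K$. The limit of $\varphi_j-d+\sigma$ is less than $G$ on $K\cap\{\|z\|=r\}$, and less than $h$ on $K\cap\{\|z\|\leq r\}$. By compactness there are $j$ and $g\in\mathcal F$ such that
$$\varphi_j-d+\sigma<g\ \text{ on }K\cap\{\|z\|=r\},\qquad \varphi_j-d+\sigma<h\ \text{ on }K\cap\{\|z\|\leq r\}.$$
Replace $g$ by $\max\{g,\varphi_j-d+\sigma\}$ on $\{\|z\|<r\}$. On a small enough neighborhood of $K$ this gives a member of $\mathcal F$. Its value at $x_0$ is at least $\varphi(x_0)-d+\sigma=G(x_0)+\sigma$, a contradiction.
\end{proof}

Next we make the approximation global and keep it almost below $u$. No hypothesis at infinity is needed yet.

\begin{Proposition}\label{P:cpt}
Let $u$ be a weight and let $\varphi\leq u$ be $\theta$-psh on $X$. Let $K\subset X$ and $S\subset M\setminus X$ be compact, let $h>\varphi$ be real valued and lsc on $K$, and let $\eps>0$. Then there is a continuous $\theta$-psh function $\psi$ on $M$, with $\psi-u$ bounded, such that
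$$\psi\leq u+\eps\ \text{ on }M,\qquad\psi\geq u\ \text{ on }S,\qquad\varphi<\psi<h\ \text{ on }K.$$
\end{Proposition}

\begin{proof}
We may assume that $\tau=u-u_0\geq0$. Choose $N>0$ and $0<c<\eps/3$ such that $u-N<h$ and $\varphi+2c<h$ on $K$. Choose $0<\eta<1$ such that $\eta(N+2c)<c$ and $\eta\tau<c$ on $K\cup S$. Set
$$\varphi'=(1-\eta)\varphi+\eta u_0+c,\qquad u'=(1-\eta)u+\eta u_0+c=u-\eta\tau+c.$$
Both functions are strictly $\theta$-psh, and $\varphi'\leq u'$ on $X$. On $K$ we have
$$\varphi\leq\varphi'\leq h-c+\eta(u_0-h+2c)<h.$$

Fix $R$ with $\eta(R-1)>N+3c$. Let $\Omega=\{\tau<R\}$ and $L=\{\tau\leq R\}$, so that $K\cup S\subset\Omega$. Apply Lemma \ref{L:loc} to $\varphi'$ on $X\cap L$, with the lsc bound equal to $\min\{h,u'+c\}$ on $K$ and to $u'+c$ elsewhere. We get an open set $U\Subset M$ containing $X\cap L$ and a continuous $\theta$-psh function $g$ near $\overline U$ such that
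$$g<u'+c\ \text{ on }\overline U,\qquad\varphi<g<h\ \text{ on }K.$$

Take $F$ as above, with $F\leq0$ on $L$. The compact set $S\cup(L\cap\partial U)$ is disjoint from $X$. So for small $t>0$ we have $tF>-c$ on this set, and $f=u'+2c+tF$ is $\theta$-psh on $\Omega$. In particular $f>g$ on $L\cap\partial U$. Define
$$\psi=\begin{cases}\max\{u-N,f,g\}&\text{on }\Omega\cap U,\\ \max\{u-N,f\}&\text{on }\Omega\setminus U,\\ u-N&\text{on }M\setminus\Omega.\end{cases}$$
Both $f$ and $g$ are at most $u'+2c$, which is less than $u-N$ where $\tau\geq R-1$. Hence $\psi$ is continuous and $\theta$-psh, and $u-N\leq\psi\leq u+3c$. On $S$ we have $\psi\geq f>u'+c>u$. On $K$ we have $f=-\infty$, so $\psi=\max\{u-N,g\}$ lies strictly between $\varphi$ and $h$.
\end{proof}

In order to iterate we need $\psi\geq\varphi$ on the whole of $X$. This is where the hypotheses at infinity enter.

\begin{Proposition}\label{P:step}
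Under the assumptions of Theorem \ref{T:main}, the function $\psi$ in Proposition \ref{P:cpt} can be chosen so that in addition $\psi\geq\varphi$ on $X$.
\end{Proposition}

\begin{proof}
We claim that there are a compact set $L\subset M$ and a continuous $\theta$-psh function $W$ on $M$, with $W-u$ bounded, such that
$$W\leq u+\eps\ \text{ on }M,\qquad W<h\ \text{ on }K,\qquad W\geq\varphi\ \text{ on }X\setminus L.$$
Granting this, apply Proposition \ref{P:cpt} on $K\cup(X\cap L)$, with the bound equal to $\min\{h,u+1\}$ on $K$ and to $u+1$ elsewhere. The maximum of $W$ and the resulting function has all the required properties.

If $\varphi-u\to-\infty$, take $W=u-N$ with $N$ large.

Suppose now that $X$ is $u$-hyperconvex, and let $\delta=\eps/2$. There are an open set $\Omega\Subset M$ containing $K$ and a $\theta$-psh function $w\leq u$ on $X$ such that $w<h-\delta$ on $K$ and $w\geq u-\delta$ on $X\setminus\Omega$. Apply Proposition \ref{P:cpt} to $w$ on $K\cup(X\cap\partial\Omega)$, with $\delta$ in place of $\eps$, and with the bound $h-\delta$ on $K$ and $u+1$ on $X\cap\partial\Omega$. The resulting function $\psi_1$ satisfies $\psi_1>u-\delta$ on $X\cap\partial\Omega$. Therefore the compact set
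$$S'=\partial\Omega\cap\{\psi_1\leq u-\delta\}$$
is disjoint from $X$. Apply the proposition again, with the same data and the set $S'$, to get $\psi_2$ with $\psi_2\geq u$ on $S'$.

The function $W_0=\max\{\psi_1,\psi_2\}+\delta$ satisfies $W_0\leq u+\eps$ on $M$, $W_0<h$ on $K$, and $W_0>u$ on $\partial\Omega$. Let $W=W_0$ on $L=\overline\Omega$ and $W=\max\{W_0,u\}$ on $M\setminus L$. Since $\varphi\leq u$, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Exhaust $X$ by compact sets $K_j$, and $M\setminus X$ by compact sets $S_j$. Take continuous functions $h_j>\varphi$ on $X$ which decrease to $\varphi$.

Put $\psi_0=u$. Suppose that $\psi_{j-1}$ is continuous and $\theta$-psh, that $\psi_{j-1}-u$ is bounded, and that $\psi_{j-1}\geq\varphi$ on $X$. Then the assumptions of the theorem hold with $\psi_{j-1}$ in place of $u$. Proposition \ref{P:step} gives $\psi_j$ with the same three properties and with
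$$\psi_j\leq\psi_{j-1}+2^{-j}\eps\ \text{ on }M,\qquad\psi_j\geq\psi_{j-1}\ \text{ on }S_j,\qquad\psi_j<h_j\ \text{ on }K_j.$$
The sequence $\psi_j+2^{-j}\eps$ decreases, so its limit $\psi$ is $\theta$-psh and $\psi\leq u+\eps$. Since $\varphi\leq\psi_j<h_j$ on $K_j$, we have $\psi=\varphi$ on $X$. Since $|\psi_j-\psi_{j-1}|\leq2^{-j}\eps$ on $S_j$, the convergence is locally uniform on $M\setminus X$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We must check that $u$ is a weight for $\theta=0$. We may assume that $u\geq0$. Let $\rho\geq0$ be a smooth strictly psh function on $M$, and choose $\eta_j>0$ with $\eta_j\rho\leq1$ on $\{u\leq j+1\}$. Let $s_j=\max\{\eta_j\rho,u-j\}$ on $\{u<j+1\}$ and $s_j=u-j$ elsewhere. Then $s_j$ is continuous and psh, $0\leq s_j\leq1+u$, and $s_j=\eta_j\rho$ on $\{u<j\}$. Hence $u_0=\sum_{j\geq2}2^{-j}s_j$ is continuous and strictly psh, and $u-u_0\geq(u-1)/2$.
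\end{proof}

If $u$ is not an exhaustion function, or if (a) and (b) both fail, the loss can be any positive continuous psh exhaustion function.

\begin{Corollary}
Let $X$ be a subvariety of a Stein space $M$. Let $u$ and $v$ be continuous psh functions on $M$, with $v$ a positive exhaustion function. Then every psh function $\varphi\leq u$ on $X$ has a psh extension $\psi\leq u+v$.
\end{Corollary}

\begin{proof}
We have just seen that $v/2$ is a weight, hence so is $u+v/2$. Apply the first case of Theorem \ref{T:main} with $\eps=\frac12\min v$.
\end{proof}

\section{Proof of Theorem B}\label{S:B}

If $X$ is $u$-hyperconvex, then so is $X\cup D$. Put $\widetilde u(x,t)=\max\{u(x),v(t)\}$. Since $\widetilde u-u$ is bounded on $M\times\{|t|\leq1\}$, the subvariety $X\times\{0,1\}$ is $\widetilde u$-hyperconvex. So (i) implies (ii) and (iii) by Theorem A, with arbitrarily small constants.

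\smallskip

\emph{(ii) implies (i).} Suppose that \eqref{e:hyp} has no solution for some $K$ and $N$. Let $\{U_j\}$ be a basis of open neighborhoods of $K$ in $M$. For $j,m\geq1$, let $w_{j,m}$ be the supremum of the psh functions on $M$ which are at most $u$ on $M$ and at most $u-mN$ on $U_j$. This obstacle is usc and $M$ is a manifold, so $w_{j,m}$ is psh.

The restriction of $(1-1/m)u+w_{j,m}/m$ to $X$ satisfies the first two conditions in \eqref{e:hyp}, so it violates the third. Hence the open set $\{w_{j,m}<u-m\}\cap\{u>j+m\}$ is nonempty. Pick a point $z_{j,m}\notin X$ in it. These points form a closed discrete set $D$.

Let $\varphi=-\infty$ on $X$ and $\varphi=u$ on $D$. Suppose that $\varphi$ has a psh extension $\psi\leq u+m$ for some integer $m\geq1$. By upper semicontinuity, $\psi-m\leq u-mN$ on some $U_j$. Then $\psi-m\leq w_{j,m}$, which is false at $z_{j,m}$.

\smallskip

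\emph{(iii) implies (i).} There are $C>0$ and a psh function $\psi\leq\widetilde u+C$ on $M\times\C$ with $\psi(\cdot,0)=-\infty$ and $\psi(\cdot,1)=u$ on $X$. The functions
$$w_r(x)=\max_{|t|\leq r}\psi(x,t),\qquad x\in X,\ r>0,$$
are psh in $x$ and convex in $\log r$. We have $u\leq w_1\leq u+C'$ for some constant $C'\geq0$.

Given $K$ and $N$, upper semicontinuity gives $r<1$ with $w_r\leq u-N$ on $K$. Choose $R>1$ with $\log R\geq C\log(1/r)$. Outside a compact subset of $X$ we have $u\geq\max_{|t|\leq R}v$, and therefore $w_R\leq u+C$. At such points convexity gives
$$w_r\geq w_1-\frac{\log(1/r)}{\log R}\,(w_R-w_1)\geq u-1.$$
Thus $w_r-C'$ satisfies \eqref{e:hyp} with $C'+1$ in place of $1$. As $C'$ is independent of $K$ and $N$, the subvariety $X$ is $u$-hyperconvex. \qed

\section{Extension of qpsh functions}\label{S:qpsh}

On a compact space the conditions at infinity are empty. If $\omega$ is a Hermitian form, constants are weights for $\theta=\omega$, and Theorem \ref{T:main} gives the following.

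\begin{Corollary}\label{C:cpt}
Let $X$ be a subvariety of a compact complex space $V$ with a Hermitian form $\omega$, and let $a>0$. Every $\omega$-psh function $\varphi\not\equiv-\infty$ on $X$ has an $\omega$-psh extension $\psi$ to $V$, continuous on $V\setminus X$, with $\max_V\psi\leq\max_X\varphi+a$.
\end{Corollary}

The existence of an extension was proved in \cite{NPSWZ} for subvarieties of compact K\"ahler manifolds and for submanifolds of compact Hermitian manifolds. That paper also considers more general closed forms, and we claim no priority for the statements of this section.

The noncompact theorem applies to big classes as well. Let $V$ be a connected compact K\"ahler manifold and let $\theta$ be a closed form whose class is big. Let $E$ be the non-K\"ahler locus of this class, and let $V_\theta$ be the largest nonpositive $\theta$-psh function. By \cite[Theorem 3.17]{Bou04}, $E$ is a proper subvariety, and there is a strictly $\theta$-psh function $\rho\leq0$ on $V$ which is smooth on $V\setminus E$. The function $V_\theta\geq\rho$ is continuous on $V\setminus E$; see for instance \cite[Section 3.1]{Qin}.

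\begin{Corollary}
Let $X\subset V$ be a subvariety with no irreducible component contained in $E$. Let $\varphi$ be $\theta$-psh on $X$, and assume that $\varphi(x)-V_\theta(x)\to-\infty$ as $x\in X\setminus E$ tends to $E$. Then $\varphi$ has a $\theta$-psh extension to $V$.
\end{Corollary}

\begin{proof}
Let $F$ be as in Section \ref{S:A}, with $\{F=-\infty\}=E$. Taking $u_0=\rho+tF$ with $t>0$ small shows that $V_\theta$ is a weight on $V\setminus E$. The function $\varphi-V_\theta$ is bounded above on $X\setminus E$. Theorem \ref{T:main} therefore extends $\varphi|_{X\setminus E}$ to a $\theta$-psh function $\psi\leq V_\theta+C$ on $V\setminus E$. Being bounded above, $\psi$ extends across $E$. Each point of $X\cap E$ is the center of a holomorphic disc in $X$ which meets $E$ only at its center, so $\psi=\varphi$ at that point too.
\end{proof}

The weaker condition $\varphi\leq V_\theta+O(1)$ is necessary but not sufficient. Let $V$ be the blow-up of $\mathbb P^2$ at a point, and let $\theta$ be the pull-back of the Fubini--Study form. Take $\varphi=0$ and $\varphi=-1$ on the strict transforms of two lines through the point. There is no extension, because $\theta$-psh functions are constant on the exceptional curve.

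\section{Subvarieties of $\C^n$}\label{S:Cn}

\subsection{Extension preserving the growth}

If $\C^n$ is $u$-hyperconvex then so are all its subvarieties, and $u$ is exact by Theorem A.

\begin{proof}[Proof of Theorem C (i)]
If $u=a\log^+\|z\|+O(1)$, then two parallel lines fail the exact extension property \cite[Example 3.2]{CGZ13}. Otherwise write $u=\chi(\log\|z\|)$, with $\chi$ convex and increasing. Let $\ell_R$ be the tangent line to $\chi$ at $R$, defined with the right derivative.

For fixed $t_0$, the value $\ell_R(t_0)$ decreases in $R>t_0$, and we claim that it tends to $-\infty$. If it were bounded below by $-C$, then $(\chi(R)+C)/(R-t_0)$ would decrease to the limit $a$ of $\chi'$. This would give $-C\leq\chi(R)-a(R-t_0)\leq\chi(t_0)$, which we have excluded.

Let $\chi_R=\ell_R$ on $(-\infty,R]$ and $\chi_R=\chi$ on $[R,+\infty)$. Then $w=\chi_R(\log\|z\|)$ satisfies \eqref{e:hyp} for large $R$.
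\end{proof}

\begin{proof}[Proof of Theorem C (ii)]
The psh function $\ell_r(z)=r^b(1+\log(\|z\|/r))+C$ is at least $u$ on the sphere $\|z\|=r$. Let $w_r=\ell_r$ for $\|z\|\leq r$ and $w_r=\max\{\ell_r,u\}$ for $\|z\|>r$. Put $p=2b/a$ and
$$\eta_r=\frac{w_r-u}{r^b\log r}.$$
If $r$ is large and $\|z\|\geq r^p$, then $\ell_r\leq\|z\|^{a/2}\log\|z\|+C\leq u$. Using also $u\geq-C$, we get for large $r$
$$\eta_r\leq-\tfrac13\ \text{ for }\|z\|\leq\sqrt r,\qquad\eta_r=0\ \text{ for }\|z\|\geq r^p,\qquad\eta_r\leq p\ \text{ on }\C^n.$$
Choose large numbers $r_1<\dots<r_m$ with $r_{i+1}>r_i^{2p}$ and $\sum(r_i^b\log r_i)^{-1}\leq1$. The function
$$w=u-1+\frac1p\sum_{i=1}^m\eta_{r_i}$$
is psh, because $w+1$ is a convex combination of $u$ and the $w_{r_i}$. At each point at most one $\eta_{r_i}$ is positive, so $w\leq u$. Also $w=u-1$ near infinity, and $w\leq u-m/(3p)$ for $\|z\|\leq\sqrt{r_1}$. Since $m$ and $r_1$ can be taken arbitrarily large, $\C^n$ is $u$-hyperconvex.
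\end{proof}

\begin{proof}[Proof of Theorem C (iii)]
We may assume that $u\geq1$.

\emph{Step 1.} Let $\nu:Y\to\C^n$ be the normalization of an irreducible curve, and write $u$ for $u\circ\nu$. We show that $Y$ is $u$-hyperconvex. Fix $N>0$ and a smoothly bounded domain $U\Subset Y$. Let $w$ be the supremum of the subharmonic functions which are at most $u$ on $Y$ and at most $u-N$ on $U$. Then $w$ is subharmonic and $u-N\leq w\leq u$. We prove that $u-w\to0$ at infinity.

The open set $\Omega=\{w<u\}$ contains $\overline U$, since $U$ is not thin at its boundary points. By Poisson modification, $w$ is harmonic on $\Omega\setminus\overline U$. Fix a closed disc $\Delta\subset U$ and a point $o\in U\setminus\Delta$. Let $\Omega_0$ be the component of $\Omega\setminus\Delta$ containing $\overline U\setminus\Delta$. Let $G\geq0$ be its Green function, extended by zero outside $\Omega_0$.

Choose $A$ with $AG(\cdot,o)>N$ on $\partial U$. Let $s=w$ on $\overline U$ and $s=\max\{w,u-AG(\cdot,o)\}$ elsewhere. Then $s=w$ near $\overline U$, and $s$ is subharmonic on $\Omega$. Moreover $w\leq s\leq u$, with equalities on $Y\setminus\Omega$. So $s$ is subharmonic on $Y$, and $s=w$ by maximality. Hence
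$$u-w\leq AG(\cdot,o)\quad\text{on }Y\setminus\overline U.$$

It remains to show that $G(z,o)\to0$ as $z\in\Omega_0$ tends to infinity in $Y$. We use the argument behind Littlewood's inequality for counting functions. The Riesz measure of $w$ on $\Omega_0$ is finite, being carried by $\overline U$. Adding its Green potential to $w+N$ gives a harmonic function $H\geq u$ on $\Omega_0$.

Fix $\eps>0$. For $z\in\Omega_0$, let $f$ be a coordinate of $\nu$ for which $a=f(z)$ has largest modulus. Then $|a|\to\infty$ as $z\to\infty$. Since $\log\|\nu\|=o(u)$ and $u\geq1$, for large $|a|$ we have
$$\log|1-f/a|\leq\log(1+\|\nu\|/|a|)\leq\eps u\quad\text{on }Y.$$
Thus $\eps H-\log|1-f/a|$ is a nonnegative superharmonic function on $\Omega_0$ with a logarithmic pole at $z$. It therefore dominates $G(\cdot,z)$. Evaluating at $o$ gives $\limsup_{z\to\infty}G(z,o)\leq\eps H(o)$, and $\eps$ was arbitrary.

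\emph{Step 2.} Let $\dim X\leq1$, and fix $K\subset X$ and $N\geq1$. Only finitely many irreducible components meet $K$. By Step 1 there are a psh function $\widetilde w\leq u$ on the normalization of $X$ and a number $R_0>\max_Ku$ such that $\widetilde w\leq u-2N$ over $K$ and $\widetilde w\geq u-1/4$ where $u\geq R_0$. We may assume that $X\cap\{u=R_0\}$ contains no singular point.

Put $t=1/(4R_0)$ and $R=(N+1)/t$. Let $a_1,\dots,a_m$ be the singular points of $X$ in $\{u\leq R\}$. Let $F=\sum\log\|z-a_i\|-C$, with $C$ so large that $F\leq0$ on $\{u\leq R\}$. For $\lambda>0$ set
$$w_1=\max\{(1-t)\widetilde w+\lambda F,\ u-N\}\ \text{ on }X\cap\{u<R\},$$
and $w_1=u-N$ on the rest of $X$. This function equals $u-N$ near each $a_i$ and near $\{u=R\}$, so it is well defined and psh on $X$. We have $w_1\leq u$ on $X$ and $w_1=u-N$ on $K$. For small $\lambda$, $w_1>u-1$ on $X\cap\{u=R_0\}$. Replacing $w_1$ by $\max\{w_1,u-1\}$ on $\{u>R_0\}$ gives a solution of \eqref{e:hyp}.
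\end{proof}

\subsection{Extension preserving the Lelong class}

Corollary D follows from Theorem A (b), applied with $u=\log^+\|z\|+C$, and the next proposition.

\begin{Proposition}
The curve $X=\{e^x+e^y=1\}$ is hyperconvex.
\end{Proposition}

\begin{proof}
The map $p=e^x:X\to\C\setminus\{0,1\}$ is the maximal abelian covering, with group $\Gamma=(2\pi i\mathbb Z)^2$. By a theorem of Lyons--McKean \cite{LM84} and McKean--Sullivan \cite{MS84}, Brownian motion on this surface is transient. In other words, $X$ has a Green function.

Let
$$X_0=\{|p|\geq1/3,\ |1-p|\geq1/3,\ |p|\leq3\}\subset X.$$
Fix a closed disc $B$ in the interior of $X_0$, and let $h$ be its equilibrium potential. Thus $h$ is continuous, positive and superharmonic, equals $1$ on $B$, and is harmonic off $B$. It is the limit of compactly supported Lipschitz functions $h_j$, both locally uniformly and in the Dirichlet seminorm $\|d\,\cdot\|_{L^2}$. We show that $h\to0$ at infinity, so that $-h$ is the required function.

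Let $\beta\geq0$ be a smooth $2$-form with compact support and total mass one. Its Green potential has finite energy. Hence $|\int f\beta|\leq C\|df\|_{L^2}$ for all compactly supported Lipschitz functions $f$. The Dirichlet seminorm is $\Gamma$-invariant, so
$$\Big|\int\big((h-h_j)\circ\gamma\big)\,\beta\Big|\leq C\|d(h-h_j)\|_{L^2},\qquad\gamma\in\Gamma.$$
For fixed $j$, the function $h_j\circ\gamma$ vanishes on the support of $\beta$ for all but finitely many $\gamma$. Therefore $\int(h\circ\gamma)\beta\to0$ as $\gamma\to\infty$. By Harnack's inequality, $h\circ\gamma\to0$ locally uniformly. Since $X_0/\Gamma$ is compact, the set $X_0\cap\{h\geq\delta\}$ is compact for every $\delta>0$.

The closures of the components of $X\setminus X_0$ form a locally finite family. Each of them, $P$, is a closed half-plane in the coordinate $x$ or $y$, with $\partial P\subset X_0$. On $P$ the bounded harmonic function $h$ is the Poisson integral of its boundary values, and these tend to $0$ at infinity. So $P\cap\{h\geq\delta\}$ is compact. It is empty unless $\partial P$ meets $X_0\cap\{h\geq\delta\}$, which happens for finitely many $P$ only. Hence $\{h\geq\delta\}$ is compact.
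\end{proof}

\subsection{Examples}\label{SS:ex}

The first two examples concern the form of Theorem A.

\begin{Example}
One cannot take $\eps=0$. Let $u=\log^+|z|$ on $\C$ and $X=\{0,1/2\}$, with $\varphi(0)=0$ and $\varphi(1/2)=-1$. An extension $\psi\leq u$ would violate the maximum principle in the unit disc.
\end{Example}

\begin{Example}
If $u$ is not continuous, no factor $c$ is large enough. On $\C^2$ let
$$g(x,y)=\sum_{k\geq1}2^{-k}\log|ky-x|,\qquad u=e^g+\log^+\|(x,y)\|+1.$$
Then $u$ is a psh exhaustion function. On $X=\{y=0\}$ we have $e^g=|x|$, so $\varphi=\operatorname{Re}x<u$. Suppose that $\varphi$ has a psh extension $\psi\leq cu+C$, with $c,C>0$. On the line $y=x/k$ we have $e^g=0$. Apply the submean inequality on this line, with radius $r\geq1$, and let $k\to\infty$. Upper semicontinuity and Fatou's lemma give
$$0=\psi(0)\leq\frac1{2\pi}\int_0^{2\pi}\min\{r\cos t,\ c\log(2r)+c+C\}\,dt\leq c\log(2r)+c+C-\frac r\pi.$$
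This is false for large $r$.
\end{Example}

We turn to Theorem C (iv). The construction attaches one analytic disc to another by the substitution $\zeta\mapsto\zeta^m$, as in Poletsky's theory \cite{Po91}. Proposition \ref{P:cpt} is then used to adapt the psh function to the new disc.

\begin{Proposition}\label{P:cex}
For every continuous psh exhaustion function $u_1$ of $\C^2$ there is a continuous psh function $u\geq u_1$ such that $\C^2$ is not $u$-hyperconvex.
\end{Proposition}

\begin{proof}
Let $\sigma$ be normalized arc length on the unit circle $\T$. Let $B_k=\{\|z\|\leq k\}$ and $B=\{\|z\|<3\}$. Put $f_1(\zeta)=(2,\zeta)$, and fix $C>\int u_1\circ f_1\,d\sigma-u_1(f_1(0))$. We construct continuous psh functions $u_k$ and nonconstant polynomial maps $f_k:\C\to\C^2$ such that
\begin{equation}\label{e:good}
\|f_k(0)\|>k,\qquad\sigma(f_k^{-1}(B))>\tfrac12,\qquad\int u_k\circ f_k\,d\sigma-u_k(f_k(0))<C,
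\end{equation}
and such that $u_{k+1}\geq u_k$, with equality on $B_k\cup f_1(\T)\cup\dots\cup f_k(\T)$.

This is enough. Indeed $u=\lim u_k$ is continuous and psh, and \eqref{e:good} holds with $u$ in place of $u_k$. Let $w\leq u$ be psh, with $w\leq u-(2C+2)$ on $\overline B$. The submean inequality gives $w(f_k(0))<u(f_k(0))-1$ for all $k$, so \eqref{e:hyp} has no solution.

Assume that the construction is done up to the index $k$, and put $p=f_k(0)$.

\emph{Step 1: a new curve.} Choose a unit vector $e$, not proportional to the leading coefficient of $f_k$, such that the line $p+\C e$ is at distance $d>0$ from $B_k$. For $0<\eta<d$ and $\xi\in\T$, let $U(\xi)$ be the maximum of $u_k$ on the closed ball of radius $\eta$ about $f_k(\xi)$. Let $E\subset\T$ be the set of $\xi$ for which this ball lies in $B$. By \eqref{e:good} we can fix $\delta>0$, and then $\eta$, so that
$$\sigma(E)>\tfrac12,\qquad\int U\,d\sigma-u_k(p)<C-4\delta,\qquad u_k(z)>u_k(p)-\delta\ \text{ for }\|z-p\|\leq3\eta.$$
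Next choose, in this order:
\begin{itemize}
\item $0<r_1<1/2$ with $\eta/r_1>\|p\|+\eta+k+1$;
\item $0<r_0<r_1$ such that $\alpha=1-\log r_1/\log r_0$ satisfies $\alpha\,\sigma(E)>1/2$;
\item $\lambda>0$ such that $H(\zeta)=u_k(p)-2\delta-\lambda\log|\zeta|$ satisfies $H(r_0)>u_k(z)$ whenever $\|z-p\|\leq\eta+\eta/r_0$;
\item $1/2<r_2<1$ with $H(r_2)<u_k(p)-\delta$.
\end{itemize}
Define
$$g(\zeta)=f_k(\zeta^m)+\eta\,\zeta^{-1}e,\qquad\zeta\in\C^*=\C\setminus\{0\},$$
where $m$ is so large that $\|f_k(\zeta^m)-p\|<\eta$ for $|\zeta|\leq r_2$. Then $g(\zeta)$ is at distance at least $d-\eta$ from $B_k$ for $0<|\zeta|\leq r_2$, and $\|g\|>k+1$ on $|\zeta|=r_1$. Moreover $u_k\circ g>H$ on $|\zeta|=r_2$, and $u_k\circ g<H$ on $|\zeta|=r_0$. So
$$\phi=\begin{cases}\max\{u_k\circ g,H\}&\text{for }0<|\zeta|<r_2,\\ u_k\circ g&\text{for }|\zeta|\geq r_2\end{cases}$$
is continuous and subharmonic on $\C^*$, and equals $H$ on $|\zeta|=r_0$.

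Let $\mu$ be the harmonic measure of the annulus $A=\{r_0<|\zeta|<1\}$ at a point $\zeta_1$ with $|\zeta_1|=r_1$. Its restriction to $\T$ has mass $\alpha$ and a continuous density. As $m\to\infty$, the image of this restriction under $\zeta\mapsto\zeta^m$ tends to $\alpha\sigma$ in total variation, uniformly in $\zeta_1$. On $\T$ we have $u_k(g(\zeta))\leq U(\zeta^m)$, and $g(\zeta)\in B$ if $\zeta^m\in E$. We can therefore fix $m$ so that, for every $\zeta_1$,
\begin{equation}\label{e:mu}
\mu(g^{-1}(B))>\tfrac12,\qquad\int\phi\,d\mu-H(\zeta_1)=\int_{\T}\big(u_k\circ g-u_k(p)+2\delta\big)\,d\mu<C-2\delta.
\end{equation}

\emph{Step 2: the function $u_{k+1}$.} Regard $g$ as a map $\mathbb P^1\to\mathbb P^2$. The point at infinity in the direction $e$ has the single preimage $\zeta=0$, where $g$ is an immersion. Hence $g$ is the normalization of the algebraic curve $\Sigma=g(\C^*)$. This curve has two points at infinity, so it differs from the curves $\Sigma_j=f_j(\C)$, $j\leq k$. Let $Y=\Sigma\cup\Sigma_1\cup\dots\cup\Sigma_k$, and choose $\zeta_1$ so that $q=g(\zeta_1)$ is a regular point of $Y$.

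Take a polynomial $Q$ which vanishes on the $\Sigma_j$ and at the singular points of $\Sigma$, with $Q(q)\neq0$ and $|Q|\leq1$ on $B_{k+1}\cup g(\overline A)$. Take $t>0$ with $t\log|Q(q)|>-\delta$. Let
$$\varphi=\phi\circ g^{-1}+t\log|Q|\ \text{ on the regular part of }\Sigma,$$
and $\varphi=-\infty$ on the rest of $Y$. Then $\varphi$ is psh on $Y$, $e^\varphi$ is continuous, and $\varphi\leq u_k$ near $Y\cap B_k$. So there is a convex increasing function $\kappa$, vanishing on $[0,k]$, such that $\varphi\leq\widehat u:=u_k+\kappa(\|z\|)$ on $Y$.

Apply Proposition \ref{P:cpt} to $\varphi$ and the weight $\widehat u$, with $\eps=\delta$ and
$$K=\{q\}\cup g(\partial A)\cup f_1(\T)\cup\dots\cup f_k(\T),\qquad h=\max\{\varphi,u_k\}+\delta.$$
Let $\psi$ be the resulting function, and put $u_{k+1}=\max\{u_k,\psi-\delta\}$. Then $u_{k+1}=u_k$ on $B_k$ and on each $f_j(\T)$, $j\leq k$. Also $u_{k+1}\circ g\leq\phi$ on $\partial A$, and $u_{k+1}(q)>H(\zeta_1)-2\delta$. By \eqref{e:mu},
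$$\int u_{k+1}\circ g\,d\mu-u_{k+1}(q)<C.$$

\emph{Step 3: the disc $f_{k+1}$.} Let $\pi$ be a universal covering map from the unit disc onto $A$, with $\pi(0)=\zeta_1$. Its radial limits send $\sigma$ to $\mu$. By Fatou's lemma and dominated convergence, the map $\zeta\mapsto g(\pi(r\zeta))$ satisfies \eqref{e:good} with the index $k+1$ when $r<1$ is close to $1$. We let $f_{k+1}$ be a Taylor polynomial of this map of sufficiently high degree.
\end{proof}

\begin{proof}[Proof of Theorem C (iv)]
Given an increasing function $\Lambda$ on $[0,+\infty)$, choose an unbounded convex increasing function $\kappa$ with $\kappa(r)\geq\Lambda(nr)$. Proposition \ref{P:cex} gives $u'\geq\kappa(\|(z_1,z_2)\|)$ on $\C^2$ such that $\C^2$ is not $u'$-hyperconvex. The function
$$u(z)=\max\{u'(z_1,z_2),\kappa(|z_3|),\dots,\kappa(|z_n|)\}$$
is at least $\Lambda(\|z\|)$, and it restricts to $u'$ on $\C^2\times\{0\}$. By Theorem B, $u$ is not exact. For $n\geq4$, Theorem B (iii) shows more precisely that the two parallel planes $\{z_3=\dots=z_{n-1}=0,\ z_n\in\{0,1\}\}$ fail the exact extension property. The same holds for $n=3$, since the proof that (iii) implies (i) does not use $X\neq M$.
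\end{proof}

\end{document}
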